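\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Fb}{\overline{\mathbf{F}}_p}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\SO}{\textnormal{SO}}
\newcommand{\Sp}{\textnormal{Sp}}
\newcommand{\GSp}{\textnormal{GSp}}
\newcommand{\Frob}{\textnormal{Frob}}

\begin{document}
\title{The number of Hecke eigensystems modulo $p$ in higher rank}
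\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for almost all primes $p$, Siegel modular forms modulo $p$ of genus $g\geq 2$ and fixed level carry $p^{g^2+g+1}$ systems of Hecke eigenvalues, up to a power of $\log p$. Hence the exponent in Ghitza's upper bound is optimal in every genus. We obtain the corresponding count for the residual Galois representations of self-dual cuspidal representations of $\GL_n$ of level one.

The proofs rest on a bound, summed over all primes, for the number of congruences inside a Galois stable family of regular algebraic cuspidal representations.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Automorphic forms of fixed level and varying weight give infinitely many systems of Hecke eigenvalues in characteristic $0$, but only finitely many modulo a prime $p$. The subject of this paper is the growth of this finite number with $p$. For elliptic modular forms, Serre \cite{Ser96} explained the finiteness by restricting forms to the supersingular locus. In level one there is an upper bound asymptotic to $p^3/48$, and Khare \cite{Kha07} asked whether it gives the true growth; see \cite{Cen11} and \cite{CG13} for numerical evidence. Ghitza extended Serre's description to Siegel modular forms \cite{Ghi04a} and derived an upper bound from it \cite{Ghi04b}. Reduzzi \cite{Red13} and Terakado--Yu \cite{TY22} did the same for other Shimura varieties. In higher rank, these works leave open whether the bounds are anywhere near the truth. We prove that the exponent in Ghitza's bound is correct.

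Fix integers $g\geq 2$ and $N\geq 3$. For a prime $p\nmid N$, let $\mathcal{A}_{g,N}$ be the moduli scheme over $\Z_{(p)}$ of principally polarised abelian schemes of dimension $g$ with full level $N$ structure. An algebraic representation $\kappa$ of $\GL_g$, applied to the Hodge bundle, gives a vector bundle $\mathcal{E}_\kappa$. Write $\cN(g,N,p)$ for the number of systems of eigenvalues of the prime-to-$Np$ Hecke algebra of $\GSp_{2g}$ that occur in
\begin{equation*}
\bigoplus_{\kappa}H^0(\mathcal{A}_{g,N}\otimes\Fb,\mathcal{E}_\kappa).
\end{equation*}
The bound of \cite{Ghi04b} is
\begin{equation}\label{eqGhitza}
\cN(g,N,p)\ll_{g,N}p^{g^2+g+1}.
\end{equation}

\begin{Th}\label{ThSiegel}
There are constants $c,C>0$, depending only on $g$, such that, for every integer $K\geq 1$, the inequality
\begin{equation*}
\cN(g,N,p)\geq c\,p\,K^{g^2+g}
\end{equation*}
fails for at most $CK$ primes $p\nmid N$. Consequently, for every $\varepsilon>0$ and all $p$ outside a set of primes of density zero,
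\begin{equation*}
\frac{p^{g^2+g+1}}{(\log p)^{g^2+g+\varepsilon}}\leq \cN(g,N,p)\ll_{g,N}p^{g^2+g+1}.
\end{equation*}
\end{Th}

\begin{Rem}
We know of no earlier lower bound for $g\geq 2$ other than what Eisenstein series and lifts from genus one provide, and the exponent obtained in that way is $O(g)$. Theorem~\ref{ThSiegel} determines the exponent, but it has two limitations: it allows a sparse set of exceptional primes, and it does not decide whether the logarithmic factor can be removed.
\end{Rem}

There is a parallel statement for Galois representations. Let $n\geq 4$ and $m=\lfloor n/2\rfloor$. Put $e=\frac12$ if $n$ is even and $e=0$ if $n$ is odd. Let $\cS_n$ be the set of self-dual cuspidal automorphic representations of $\GL_n(\A)$ that are unramified at all primes and whose infinitesimal character consists of $n$ distinct elements of $e+\Z$. Each $\Pi\in\cS_n$ has a semisimple residual representation
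\begin{equation*}
\overline{r}_p(\Pi):G_\Q\to\GL_n(\Fb),
\end{equation*}
unramified outside $p$ (cf. \S\ref{secGalois}). It is isomorphic to its image under the operation $\tau\mapsto\tau^*:=\tau^\vee\otimes\omega^{-2e}$, where $\omega$ is the mod $p$ cyclotomic character. We call it \textit{elliptic} if its irreducible constituents $\tau$ are pairwise non-isomorphic and all satisfy $\tau\cong\tau^*$. This rules out the shape of the representations attached to Eisenstein series.

\begin{Th}\label{ThGalois}
There are constants $c,C>0$, depending only on $n$, with the following properties.
\begin{enumerate}
\item For every prime $p$, the representations $\overline{r}_p(\Pi)$ with $\Pi\in\cS_n$ fall into at most $Cp^{m^2+m}$ isomorphism classes.
\item For every integer $K\geq 1$ and all but at most $CK$ primes $p$, at least $cK^{m^2+m}$ of these classes are elliptic.
\end{enumerate}
In particular, along a set of primes of density one, both the number of classes and the number of elliptic classes are $p^{m^2+m-o(1)}$.
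\end{Th}

\begin{Rem}
We do not claim that these representations are irreducible. Theorems~\ref{ThSiegel} and~\ref{ThGalois} use Arthur's classification \cite{Art13} for split classical groups. For the results on which that book was originally conditional, see \cite{AGIKMS24} and \cite{HD26}.
\end{Rem}

In characteristic $0$, the set $\cS_n$ has roughly $K^{m^2+m}$ members with infinitesimal character of size at most $K$. To get close to the upper bounds, we must therefore show that a positive proportion of them stay distinct modulo $p$ when $K$ is almost as large as $p$. This follows from the next theorem, which needs neither self-duality nor Arthur's work. The terms \textit{regular}, \textit{parity} and \textit{height} are explained in Definition~\ref{DefReg}. For a set $\cF$ of representations, $\nu_p(\cF)$ denotes the number of their distinct reductions modulo $p$.

\begin{Th}\label{ThCong}
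Let $n\geq 2$, $N\geq 1$ and $K\geq 2$ be integers. Let $\cF$ be a finite, $\textnormal{Aut}(\CC)$-stable set of regular cuspidal representations of $\GL_n(\A)$ of the same parity, of height at most $K$ and of conductor dividing $N$. Then
\begin{equation*}
\sum_p\bigl(\#\cF-\nu_p(\cF)\bigr)\log p\ll_n \#\cF\cdot K\log(NK).
\end{equation*}
\end{Th}

What matters here is that the right hand side is linear in $d=\#\cF$. Comparing the members of $\cF$ two at a time bounds the number of congruent pairs by a multiple of $d^2$. For a typical $p$, that guarantees only about $p/K$ reductions, however large $n$ is. We instead bound the discriminant of the whole Hecke algebra of $\cF$. Rankin--Selberg theory shows that this algebra is spanned over $\Q$ by operators whose index is polynomial in $NK$, and Hadamard's inequality does the rest.

The ingredients have precedents. Centeleghe \cite{Cen11} uses $p$-adic valuations of discriminants to bound the number of eigensystems from below in his computations for $\GL_2$. Determinants of Fourier coefficients are used to bound congruence primes in \cite{Mur99}, and playing divisibility at many primes against archimedean size is the idea of Gallagher's larger sieve \cite{Gal71}. In higher rank we cannot appeal to $q$-expansions and Sturm's bound. Their place is taken by the almost orthogonality of the coefficients of distinct cuspidal representations, in the manner of Duke--Kowalski \cite{DK00} and Brumley \cite{Bru06}.

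Section~2 states the results we quote. Theorem~\ref{ThCong} is proved in Section~3. In Section~4, we exhibit a large subfamily of $\cS_n$ and show that few of its reductions fail to be elliptic. Section~5 deduces Theorems~\ref{ThSiegel} and~\ref{ThGalois}. The Appendix contains two estimates for the cohomology of arithmetic groups.

\section*{Notation and Conventions}
The letters $p$ and $\ell$ stand for primes, $\A$ is the ring of adeles of $\Q$, and $G_\Q=\textnormal{Gal}(\overline{\Q}/\Q)$. We write $\Frob_\ell$ for a geometric Frobenius element, so that $\omega(\Frob_\ell)=\ell^{-1}$. The cyclotomic character has Hodge--Tate weight $-1$.

For each $p$, we fix an isomorphism $\iota_p:\CC\xrightarrow{\sim}\overline{\Q}_p$. Reduction modulo $p$ always means applying $\iota_p$ and then reducing modulo the maximal ideal of $\overline{\Z}_p$.

An automorphic representation of a Chevalley group has \textit{level one} if it has a non-zero vector fixed by the $\widehat{\Z}$-points of the group. We write $V_\lambda$ for the irreducible complex algebraic representation of highest weight $\lambda$, and $\rho$ for half the sum of the positive roots. Unless we indicate otherwise, implied constants depend only on the rank of the group in question.

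\section{Preliminaries}
This section fixes our normalisations and records the known results in the form in which they are used later.

\subsection{Hecke polynomials}
\begin{Def}\label{DefReg}
A cuspidal automorphic representation $\Pi$ of $\GL_n(\A)$ is \textit{regular} of \textit{parity} $e\in\{0,\frac12\}$ if its central character has finite order and the infinitesimal character of $\Pi_\infty$ consists of $n$ distinct elements of $e+\Z$. These elements are the \textit{weights} of $\Pi$. The largest of their absolute values is its \textit{height}.
\end{Def}

For such a $\Pi$, the twist $\pi:=\Pi\otimes|\det|^{(n-1)/2-e}$ is regular algebraic in the sense of \cite{Clo90}. By the purity lemma of \textit{loc. cit.} (Lemme 4.9), the set of weights is stable under $w\mapsto-w$. Moreover, the parameter of $\Pi_\infty$ is the sum, over the positive weights $w$, of the representations
\begin{equation*}
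I_w:=\textnormal{Ind}_{\CC^\times}^{W_\R}(z/|z|)^{2w},
\end{equation*}
together with a character of order at most $2$ when $n$ is odd.

If $\Pi_\ell$ is unramified, let $\alpha_\ell(\Pi)=(\alpha_{\ell,1},\dots,\alpha_{\ell,n})$ be its Satake parameter. We have $\ell^{-1/2}<|\alpha_{\ell,i}|<\ell^{1/2}$ by \cite{JS81}. Put
\begin{equation*}
P_{\Pi,\ell}(X):=\prod_{i=1}^n(X-\ell^e\alpha_{\ell,i}).
\end{equation*}
By \cite{Clo90}, Th\'eor\`eme 3.13, for each $\sigma\in\textnormal{Aut}(\CC)$ there is a unique regular cuspidal representation ${}^\sigma\Pi$, with the same weights and conductor as $\Pi$, such that $P_{{}^\sigma\Pi,\ell}=\sigma(P_{\Pi,\ell})$ at all unramified primes.

\begin{Lemma}\label{LemInt}
Suppose that $\Pi$ has height at most $K\in\Z$ and that $\Pi_\ell$ is unramified. Then the numbers $\ell^{K+n+e}\alpha_{\ell,i}$ are algebraic integers.
\end{Lemma}
\begin{proof}
Let $t_j=\textnormal{diag}(\ell,\dots,\ell,1,\dots,1)$, with $j$ entries equal to $\ell$. Let $T_j$ be the corresponding Hecke operator, and $a_j$ its eigenvalue on $\pi_\ell$. Then
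\begin{equation*}
P_{\Pi,\ell}(X)=\sum_{j=0}^n(-1)^j\ell^{j(j-1)/2}a_jX^{n-j}.
\end{equation*}
The representation $\pi$ contributes to the Betti cohomology of a locally symmetric space for $\GL_n$, of level prime to $\ell$. The coefficient system comes from an algebraic representation $V$ all of whose weights have coordinates of absolute value at most $K+n$. A form $V_\Z$ of $V$ over $\Z$ is the direct sum of its weight spaces, so it is preserved by $\ell^{j(K+n)}t_j^{\pm1}$. Hence $\ell^{j(K+n)}T_j$ acts on the finitely generated cohomology with coefficients in $V_\Z$, and $\ell^{j(K+n)}a_j$ is an algebraic integer. The lemma follows.
\end{proof}

Suppose that the conductor of $\Pi$ divides $N$. By the lemma, we can reduce $P_{\Pi,\ell}$ modulo $p$ for every $\ell\nmid Np$. The family $(\overline{P}_{\Pi,\ell})_{\ell\nmid Np}$ of polynomials over $\Fb$ is the \textit{reduction of $\Pi$ modulo $p$}. These are the objects counted by $\nu_p(\cF)$.

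\subsection{Rankin--Selberg $L$-functions}\label{secRS}
Let $\Pi\not\cong\Pi'$ be regular cuspidal representations of $\GL_n(\A)$ of height at most $K$ and conductor dividing $N$. Let $L(s)=\prod_\ell L_\ell(s)$ be the finite part of $L(s,\Pi\times\Pi'^\vee)$, and let $\widetilde{L}(s)$ be that of $L(s,\Pi^\vee\times\Pi')$. As the central characters have finite order, $\Pi'$ is not a twist of $\Pi$ by any $|\det|^{it}$. We will use the following facts.
\begin{enumerate}
\item[(L1)] Each local factor of $L$ or $\widetilde{L}$ is a product of at most $n^2$ terms $(1-\gamma\ell^{-s})^{-1}$ with $|\gamma|\leq\ell$ (\cite{JS81}, \cite{JPSS83}).
\item[(L2)] Both functions have the archimedean factor $L_\infty(s)=\prod_{j=1}^{n^2}\Gamma_\R(s+\kappa_j)$, where $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $0\leq\kappa_j\leq 2K+1$. This follows from the description of the parameters above.
\item[(L3)] The function $L_\infty(s)L(s)$ is entire and bounded in vertical strips, and
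\begin{equation*}
L_\infty(s)L(s)=\eta\,Q^{1/2-s}L_\infty(1-s)\widetilde{L}(1-s)
\end{equation*}
with $|\eta|=1$ (\cite{Sha81}, \cite{JPSS83}, \cite{MW89}, \cite{GS01}). The conductor satisfies $1\leq Q\leq N^{2n}$ (\cite{BH97}).
\end{enumerate}

\subsection{Classical groups in level one}\label{secArthur}
Let $H$ be one of the Chevalley groups $\SO_{2a+1}$, $\Sp_{2a}$ or $\SO_{2a}$, with $a$ even in the last case. Then $H(\R)$ has discrete series. Let $w=(w_1>\dots>w_a>0)$, with entries in $\frac12+\Z$ in the first case and in $\Z$ in the other two. We can write $w=\lambda+\rho$ for a dominant weight $\lambda$ of $H$.

Let $\cS_H(w)$ be the set of self-dual regular cuspidal representations of level one, of $\GL_{2a}$, $\GL_{2a+1}$ or $\GL_{2a}$ respectively, whose positive weights are $w_1,\dots,w_a$. We allow $H=\Sp_0$, for which this set consists of the trivial character of $\GL_1$. Self-duality means that the roots of each $P_{\Pi,\ell}$ are permuted by $x\mapsto\ell^{2e}/x$, so $\cS_H(w)$ is stable under $\textnormal{Aut}(\CC)$.

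The \textit{standard parameters} of a level one representation of $H$ are the images of its Satake parameters under the standard representation of the dual group. The following is a special case of \cite{Art13}, Theorems 1.5.2 and 1.5.3, worked out in \cite{Tai17}, \S4. The cuspidality in part (1) comes from \cite{Wal84}.

\begin{Th}\label{ThArthur}
Let $H$ and $w=\lambda+\rho$ be as above.
\begin{enumerate}
\item For each $\Pi\in\cS_H(w)$, there is a cuspidal representation $\pi$ of $H(\A)$ of level one, with standard parameters $\alpha_\ell(\Pi)$, such that $\pi_\infty$ is a discrete series representation with infinitesimal character $w$. (For $H=\SO_{2a}$, we allow a change of sign of $w_a$.) If $H=\Sp_{2a}$, we may take $\pi_\infty$ to be holomorphic.
\item Let $H=\SO_{2a+1}$ or $\Sp_{2a}$, and suppose that $\lambda$ is regular. Let $\pi$ be a level one representation in the discrete spectrum of $H$ with infinitesimal character $w$. Then $\pi$ has multiplicity one. Moreover, there are a partition of $w$ into subsequences $w^{(1)},\dots,w^{(t)}$ and representations $\Pi_j\in\cS_{H_j}(w^{(j)})$ such that the standard parameters of $\pi$ are $\bigoplus_j\alpha_\ell(\Pi_j)$. If $H$ is orthogonal, all the $H_j$ are odd orthogonal of positive rank. If $H$ is symplectic, one $H_j$ is symplectic and the others are even orthogonal of positive rank.
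\end{enumerate}
\end{Th}

For $H=\SO_{2a+1}$ or $\Sp_{2a}$, the standard parameters determine the finite part of $\pi$. We also need the integrality of the Satake transform (cf. \cite{Gro98}, \S3). For a dominant cocharacter $\xi$ of $H$, let $\chi_\xi$ be the corresponding irreducible character of the dual group. Then $\ell^{\langle\xi,\rho\rangle}\chi_\xi$ is the transform of an integral Hecke operator. If $\chi_\xi$ occurs in the $j$th exterior power of the standard representation, then $\langle\xi,\rho\rangle\in je+\Z$. So, for these two groups, we have:
\begin{itemize}
\item[(S)] In Theorem~\ref{ThArthur}(1), the coefficients of $P_{\Pi,\ell}$ are the eigenvalues on $\pi_\ell$ of certain elements of the spherical Hecke algebra of $H(\Q_\ell)$ over $\Z[1/\ell]$. These elements do not depend on $\Pi$ or $w$.
\end{itemize}

\subsection{Galois representations}\label{secGalois}
Let $\Pi\in\cS_n$. By \cite{BLGGT14}, Theorem 2.1.1, which summarises the work of many authors, there is a continuous semisimple representation
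\begin{equation*}
r_p(\Pi):G_\Q\to\GL_n(\overline{\Q}_p),
\end{equation*}
unramified outside $p$, for which $\Frob_\ell$ has characteristic polynomial $\iota_pP_{\Pi,\ell}$ when $\ell\neq p$. It is crystalline at $p$, and its Hodge--Tate weights are the numbers $e+w$, for $w$ a weight of $\Pi$.

Let $\overline{r}_p(\Pi)$ be its semisimplified reduction. By the theorems of Chebotarev and Brauer--Nesbitt, the isomorphism class of $\overline{r}_p(\Pi)$ and the reduction of $\Pi$ modulo $p$ determine each other, and $\overline{r}_p(\Pi)^*\cong\overline{r}_p(\Pi)$.

Now let $p\geq 2K+2$ and $I=\Z\cap[e-K,e+K]$. The theory of Fontaine--Laffaille \cite{FL82} provides a class of $\Fb$-representations of $G_{\Q_p}$ that is closed under subquotients and under $\tau\mapsto\tau^*$. It contains the reduction of every stable lattice in a crystalline representation with Hodge--Tate weights in $I$. Each $\tau$ in this class determines a multiset $J(\tau)$ of $\dim\tau$ elements of $I$, with the following properties.
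\begin{enumerate}
\item[(F1)] $J$ is additive in short exact sequences. For the reduction of a lattice, it is the multiset of Hodge--Tate weights.
\item[(F2)] $J(\tau^*)=\{2e-h\mid h\in J(\tau)\}$.
\item[(F3)] On the inertia group, $\det\tau$ is equal to $\omega^{-\sum_{h\in J(\tau)}h}$.
\end{enumerate}

\section{Congruences in Galois stable families}\label{secCong}
Throughout this section, $n$, $N$, $K$ and $\cF\neq\emptyset$ are as in Theorem~\ref{ThCong}. We write $e$ for the common parity and put $d=\#\cF$.

\subsection{Linear independence of Schur coefficients}
Let $\mathcal{M}$ be the set of families $\mu=(\mu_\ell)_{\ell\nmid N}$ of partitions with at most $n$ parts, almost all of them empty. With $s_{\mu_\ell}$ the Schur polynomial, set
\begin{equation*}
\|\mu\|:=\prod_\ell\ell^{|\mu_\ell|},\qquad A_\Pi(\mu):=\prod_\ell s_{\mu_\ell}(\alpha_\ell(\Pi)).
\end{equation*}
A Schur polynomial of degree $k$ in $n$ variables is a sum of at most $n^k\leq\ell^{nk}$ monomials. Therefore
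\begin{equation}\label{eqSize}
|A_\Pi(\mu)|\leq\|\mu\|^{n+1/2}.
\end{equation}
Since $\Pi'$ is unitary, the Satake parameter of $\Pi'^\vee_\ell$ is the complex conjugate of that of $\Pi'_\ell$. Cauchy's identity then gives
\begin{equation}\label{eqCauchy}
\sum_{\mu\in\mathcal{M}}A_\Pi(\mu)\overline{A_{\Pi'}(\mu)}\,\|\mu\|^{-s}=\prod_{\ell\nmid N}L_\ell(s)=:L^N(s).
\end{equation}
The same identity, applied with every parameter replaced by $\ell^{1/2}$, shows that the series converges absolutely for $\textnormal{Re}(s)>2$. Working with all the Schur coefficients is what makes (\ref{eqCauchy}) exact, so that we will not need the Ramanujan conjecture.

\begin{Prop}\label{PropInd}
There is a number $M\geq 1$ with $\log(2M)\ll\log(NK)$ such that the vectors $(A_\Pi(\mu))_{\|\mu\|\leq 2M}$, for $\Pi\in\cF$, are linearly independent. Moreover, $\log d\ll\log(NK)$.
\end{Prop}
\begin{proof}
Fix a smooth function $\phi\geq 0$ on $\R_{>0}$, supported in $[\frac12,2]$, with $\phi(1)=1$. For $M\geq 1$, consider the Gram matrix with entries
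\begin{equation*}
S(\Pi,\Pi'):=\sum_{\mu\in\mathcal{M}}A_\Pi(\mu)\overline{A_{\Pi'}(\mu)}\,\phi(\|\mu\|/M).
\end{equation*}
We will choose $M$ so that this matrix is invertible.

We first bound the entries with $\Pi\neq\Pi'$. Let $s=-\frac32+it$ and $z_j=(s+\kappa_j)/2$. The complex conjugate of $(1-s+\kappa_j)/2$ is $z_j+2$, so
\begin{equation*}
\left|\frac{\Gamma_\R(1-s+\kappa_j)}{\Gamma_\R(s+\kappa_j)}\right|=\pi^{-2}|z_j(z_j+1)|\leq(K+|t|+1)^2.
\end{equation*}
By (L1), we have $|\widetilde{L}(1-s)|\leq\zeta(3/2)^{n^2}$ and $|L_\ell(s)^{-1}|\leq(1+\ell^{5/2})^{n^2}\leq\ell^{3n^2}$. The functional equation (L3) now yields
\begin{equation*}
|L^N(-\tfrac32+it)|\ll N^{4n+3n^2}(K+|t|+1)^{2n^2}.
\end{equation*}
By (L3) and the Phragm\'en--Lindel\"of principle, $L^N$ is entire and has polynomial growth in the strip $-\frac32\leq\textnormal{Re}(s)\leq 3$. The Mellin transform $\widehat{\phi}$ is entire and decays rapidly in vertical strips. So we can move the contour in
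\begin{equation*}
S(\Pi,\Pi')=\frac{1}{2\pi i}\int_{\textnormal{Re}(s)=3}L^N(s)\widehat{\phi}(s)M^s\,ds
\end{equation*}
to the line $\textnormal{Re}(s)=-\frac32$. As $4n\leq 2n^2$, we obtain
\begin{equation}\label{eqOff}
|S(\Pi,\Pi')|\leq C_1(NK)^{5n^2}M^{-3/2}
\end{equation}
for a constant $C_1\geq 1$ depending only on $n$.

Put $M_0:=(2C_1d\,(NK)^{5n^2})^{2/3}$. Choose an integer $q\equiv 1\bmod N$ with $M_0^{1/n}\leq q\leq M_0^{1/n}+N$, and let $M:=q^n$. Then
\begin{equation}\label{eqM}
M_0\leq M\leq(2N)^nM_0.
\end{equation}
By (\ref{eqOff}), the off-diagonal entries have absolute value at most $1/(2d)$.

For the diagonal entries, take $\mu_\ell$ to have $n$ parts, all equal to $\textnormal{val}_\ell(q)$. Then $\|\mu\|=M$, and $A_\Pi(\mu)$ is a value of the central character, so it has absolute value $1$. All the terms of $S(\Pi,\Pi)$ are non-negative, whence $S(\Pi,\Pi)\geq 1$. The Gram matrix is thus strictly diagonally dominant and hence invertible. This proves the linear independence.

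It remains to bound $d$ and $M$. We have $\sum_\mu\|\mu\|^{-5/4}\leq\prod_{j=1}^n\zeta(5j/4)$, so there are $O(M^{5/4})$ elements $\mu$ with $\|\mu\|\leq 2M$. By linear independence and (\ref{eqM}),
\begin{equation*}
d\ll M^{5/4}\ll d^{5/6}(NK)^{O(1)}.
\end{equation*}
Hence $\log d\ll\log(NK)$, and (\ref{eqM}) gives the same bound for $\log(2M)$.
\end{proof}

\subsection{The discriminant of the Hecke algebra}\label{secDisc}
For $\ell\nmid N$, we rescale the Satake parameters by setting
\begin{equation*}
\beta_{\ell,i}(\Pi):=\ell^{K+n+1+e}\alpha_{\ell,i}(\Pi).
\end{equation*}
By Lemma~\ref{LemInt}, these are algebraic integers \textit{divisible by} $\ell$. Let $\TT(\cF)\subset\CC^{\cF}$ be the subring generated by the functions $\Pi\mapsto f(\beta_{\ell,1}(\Pi),\dots,\beta_{\ell,n}(\Pi))$, where $\ell\nmid N$ and $f$ is a symmetric polynomial over $\Z$. It contains the functions
\begin{equation*}
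b_\mu:\Pi\mapsto\|\mu\|^{K+n+1+e}A_\Pi(\mu),\qquad\mu\in\mathcal{M}.
\end{equation*}
Every $b\in\TT(\cF)$ takes values in the algebraic integers and satisfies $b({}^\sigma\Pi)=\sigma(b(\Pi))$. Since $\cF$ is $\textnormal{Aut}(\CC)$-stable, it follows that
\begin{equation*}
\textnormal{tr}(b):=\sum_{\Pi\in\cF}b(\Pi)\in\Z.
\end{equation*}

Evaluation at $\Pi$, followed by reduction modulo $p$, defines a ring homomorphism $\theta_\Pi:\TT(\cF)\to\Fb$. We have $\theta_\Pi=\theta_{\Pi'}$ if and only if $\Pi$ and $\Pi'$ have the same reduction modulo $p$. Indeed, for $\ell\neq p$ the rescaling factor $\ell^{K+n+1}$ is a $p$-adic unit, and for $\ell=p$ all the $\beta_{p,i}$ reduce to $0$.

By Proposition~\ref{PropInd}, we can fix $\mu_1,\dots,\mu_d\in\mathcal{M}$, with $\|\mu_j\|\leq 2M$, such that the $d\times d$ matrix
\begin{equation*}
B:=(b_{\mu_j}(\Pi))_{\Pi\in\cF,\,1\leq j\leq d}
\end{equation*}
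is invertible.

\begin{Lemma}\label{LemOrder}
The ring $\TT(\cF)$ is a free $\Z$-module of rank $d$, and $\TT(\cF)\otimes_\Z\CC=\CC^\cF$.
\end{Lemma}
\begin{proof}
As $B$ is invertible, the map $b\mapsto(\textnormal{tr}(b\,b_{\mu_j}))_j$ embeds $\TT(\cF)$ into $\Z^d$. On the other hand, the $b_{\mu_j}$ form a $\CC$-basis of $\CC^\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThCong}]
The matrix $\Theta:={}^tB\,B=(\textnormal{tr}(b_{\mu_i}b_{\mu_j}))_{i,j}$ has entries in $\Z$ and non-zero determinant. Fix a prime $p$. The row of $B$ indexed by $\Pi$ reduces to $(\theta_\Pi(b_{\mu_j}))_j$, so the reduction of $B$ has at most $\nu_p(\cF)$ distinct rows. Hence $\Theta$ has rank at most $\nu_p(\cF)$ modulo $p$, and at least $d-\nu_p(\cF)$ of its elementary divisors are divisible by $p$. Letting $p$ vary, we get
\begin{equation*}
\sum_p(d-\nu_p(\cF))\log p\leq\log|\det\Theta|=2\log|\det B|.
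\end{equation*}
By (\ref{eqSize}), the entries of $B$ have absolute value at most $(2M)^{K+2n+2}$. Hadamard's inequality and Proposition~\ref{PropInd} give
\begin{equation*}
2\log|\det B|\leq d\log d+2d(K+2n+2)\log(2M)\ll dK\log(NK).\qedhere
\end{equation*}
\end{proof}

\section{Self-dual representations of level one}\label{secSelf}
We return to the notation of Theorem~\ref{ThGalois}. Let $G=\SO_{2m+1}$ if $n=2m$, and $G=\Sp_{2m}$ if $n=2m+1$. In both cases $G$ has $m^2$ positive roots, and $\cS_n$ is the disjoint union of the sets $\cS_G(w)$.

\subsection{A large family}\label{secFamily}
For an integer $K$, let $W(K)$ be the set of $w=\lambda+\rho\in(e+\Z)^m$ such that
\begin{equation*}
\tfrac12\cdot 4^{1-i}K\leq w_i\leq 4^{1-i}K\qquad(1\leq i\leq m)
\end{equation*}
and such that the centre of $G$ acts trivially on $V_\lambda$. The latter condition is empty for $\SO_{2m+1}$, and it fixes the parity of $\sum_iw_i$ for $\Sp_{2m}$. For $w\in W(K)$, comparing the first non-zero term of a signed sum with the remaining ones gives
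\begin{equation}\label{eqGap}
\Bigl|\sum_{i=1}^m\delta_iw_i\Bigr|\geq\frac{4^{1-m}K}{6}\qquad\text{for all }0\neq\delta\in\{-1,0,1\}^m.
\end{equation}
For the rest of the section, $K$ is large in terms of $n$. Then $\#W(K)\gg K^m$. Also, by (\ref{eqGap}) and Weyl's dimension formula, $\lambda$ is regular and $\dim V_\lambda\asymp K^{m^2}$. Set
\begin{equation*}
\cF(K):=\coprod_{w\in W(K)}\cS_G(w).
\end{equation*}

\begin{Prop}\label{PropCount}
For $w\in W(K)$, we have $\#\cS_G(w)\asymp K^{m^2}$. In particular, $\cF(K)$ is finite and $\#\cF(K)\gg K^{m^2+m}$.
\end{Prop}
\begin{proof}
We begin with an upper bound for any pair $(H,w')$ as in \S\ref{secArthur}, where $w'=\lambda'+\rho$ has entries at most $K$. By Theorem~\ref{ThArthur}(1), distinct members of $\cS_H(w')$ give distinct cuspidal representations of $H$. Each of these contributes to the cuspidal cohomology of $H(\Z)$ with coefficients in $V_{\lambda'}$ (or, for $\SO_{2a}$, in its conjugate under the outer automorphism). Cuspidal cohomology injects into group cohomology by \cite{Bor81}. So Lemma~\ref{LemFP} gives $\#\cS_H(w')\ll\dim V_{\lambda'}$. If $H$ has rank $a$, this reads
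\begin{equation}\label{eqUpper}
\#\cS_H(w')\ll\begin{cases}K^{a^2}&\text{if }H=\SO_{2a+1}\text{ or }\Sp_{2a},\\ K^{a^2-a}&\text{if }H=\SO_{2a}.\end{cases}
\end{equation}

For the lower bound, let $U_\infty\subset G(\R)$ be a maximal compact subgroup and let $\mathfrak{g}$ be the Lie algebra of $G(\R)$. Since $G$ is split, we have $G(\Q)\backslash G(\A)/G(\widehat{\Z})=G(\Z)\backslash G(\R)$. The map from compactly supported to ordinary cohomology of $G(\Z)\backslash G(\R)/U_\infty$ factors through $L^2$-cohomology. By \cite{BC83}, the latter is
\begin{equation*}
\bigoplus_\pi H^*(\mathfrak{g},U_\infty;\pi_\infty\otimes V_\lambda),
\end{equation*}
where $\pi$ runs over the level one discrete spectrum of $G$, with multiplicities. By Lemma~\ref{LemInterior}, this space has dimension $\gg K^{m^2}$.

Because $\lambda$ is regular, a summand is non-zero only when $\pi_\infty$ is a discrete series representation with infinitesimal character $w$ (\cite{VZ84}). There are $O(1)$ such representations $\pi_\infty$, and each has cohomology of dimension $O(1)$. It follows that the number of distinct collections $(\Pi_1,\dots,\Pi_t)$ that arise in Theorem~\ref{ThArthur}(2) is $\gg K^{m^2}$.

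We count those with $t\geq 2$ using (\ref{eqUpper}). There are $O(1)$ choices for the partition of $w$ and for the groups $H_j$, and the ranks $a_j$ of these groups add up to $m$. If $G$ is orthogonal, each choice contributes $O(K^{\sum a_j^2})$, and $\sum a_j^2\leq m^2-2$ because at least two of the $a_j$ are positive. If $G$ is symplectic, some $H_k$ is even orthogonal of rank $a_k\geq 2$, and the exponent is at most $\sum a_j^2-a_k\leq m^2-2$. So there are $\gg K^{m^2}$ collections with $t=1$. These are members of $\cS_G(w)$.
\end{proof}

\subsection{Non-elliptic reductions}
Let $\nu_p^{\textnormal{ne}}(K)$ be the number of isomorphism classes of non-elliptic representations among the $\overline{r}_p(\Pi)$ with $\Pi\in\cF(K)$.

\begin{Prop}\label{PropEll}
We have
\begin{equation*}
\sum_{p\geq 2K+2}\nu_p^{\textnormal{ne}}(K)\log p\ll\#\cF(K)\cdot K.
\end{equation*}
\end{Prop}
\begin{proof}
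It is enough to prove the analogous bound for each set $\cF=\cS_G(w)$, with $w\in W(K)$, and then to sum over $w$. Let $\mathcal{H}$ be the common set of Hodge--Tate weights of the $r_p(\Pi)$ for $\Pi\in\cF$. Call a subset $J\subset\mathcal{H}$ \textit{symmetric} if it is stable under $h\mapsto 2e-h$. In the notation of \S\ref{secDisc}, define
\begin{equation*}
R(\Pi):=\prod_{(D,J)}\Bigl(\,\prod_{i\in D}\beta_{2,i}(\Pi)-\prod_{h\in J}2^{K+n+1+h}\Bigr).
\end{equation*}
Here $J$ runs over the non-symmetric subsets of $\mathcal{H}$, and $D$ runs over the subsets of $\{1,\dots,n\}$ with $\#D=\#J$. This is a symmetric polynomial over $\Z$ in the $\beta_{2,i}$, so $R\in\TT(\cF)$.

We claim that $R(\Pi)\neq 0$. In the factor indexed by $(D,J)$, the quotient of the two terms is $2^{-u}\prod_{i\in D}\alpha_{2,i}$, where $u=\sum_{h\in J}(h-e)$. Since $J$ is not symmetric, $u$ is a signed sum as in (\ref{eqGap}), and so $|u|>n/2$. As $2^{-1/2}<|\alpha_{2,i}|<2^{1/2}$, the quotient does not have absolute value $1$, which proves the claim. We also have $|R(\Pi)|\leq 2^{O(K)}$. By Lemma~\ref{LemOrder}, the ring $\TT(\cF)/(R)$ is therefore finite, and
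\begin{equation}\label{eqIndex}
\log\#\bigl(\TT(\cF)/(R)\bigr)=\sum_{\Pi\in\cF}\log|R(\Pi)|\ll\#\cF\cdot K.
\end{equation}

Now let $p\geq 2K+2$ and suppose that $\overline{r}_p(\Pi)$ is not elliptic. We show that $\theta_\Pi(R)=0$. By (F1), the multisets $J(\tau)$ partition $\mathcal{H}$ as $\tau$ runs over the constituents of $\overline{r}_p(\Pi)$, counted with multiplicity. The Hodge--Tate weights are distinct, so the constituents are pairwise non-isomorphic and each is determined by $J(\tau)$. Hence some constituent satisfies $\tau\not\cong\tau^*$. Since $\tau^*$ is also a constituent, (F2) shows that $J:=J(\tau)$ is not symmetric.

The character $\det\tau$ is unramified outside $p$, and $\Q$ has no non-trivial extension unramified at all primes. So (F3) gives $\det\tau=\omega^{-\sum_{h\in J}h}$ on all of $G_\Q$, and in particular
\begin{equation*}
\det\tau(\Frob_2)=\prod_{h\in J}2^h.
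\end{equation*}
The left hand side is the reduction of $\prod_{i\in D}2^e\alpha_{2,i}$ for some $D$ with $\#D=\#J$. Thus the factor of $R(\Pi)$ indexed by $(D,J)$ reduces to $0$, as required.

We have shown that distinct non-elliptic classes give distinct ring homomorphisms $\TT(\cF)/(p,R)\to\Fb$. Distinct homomorphisms are linearly independent, so their number is at most
\begin{equation*}
\dim_{\F_p}\TT(\cF)/(p,R)\leq\textnormal{val}_p\,\#\bigl(\TT(\cF)/(R)\bigr).
\end{equation*}
Multiply by $\log p$, sum over $p$ and apply (\ref{eqIndex}).
\end{proof}

\section{Proofs of Theorems~\ref{ThSiegel} and~\ref{ThGalois}}
We first put together the results of Sections~\ref{secCong} and~\ref{secSelf} to count Galois representations, and then transfer the count to Siegel modular forms.

\subsection{Counting residual representations}
\begin{proof}[Proof of Theorem~\ref{ThGalois}]
We start with (2). After changing $c$ and $C$, we may assume that $K$ is large. The set $\cF(K)$ satisfies the hypotheses of Theorem~\ref{ThCong} with $N=1$. Put $d=\#\cF(K)$. Let $E$ be the set of primes $p\geq 2K+2$ such that
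\begin{equation*}
d-\nu_p(\cF(K))>d/4\qquad\text{or}\qquad\nu_p^{\textnormal{ne}}(K)>d/4.
\end{equation*}
Theorem~\ref{ThCong} and Proposition~\ref{PropEll} give $\sum_{p\in E}\log p\ll K\log K$. Each term is at least $\log K$, so $\#E\ll K$. There are also $O(K)$ primes below $2K+2$. For every other prime, the family $\cF(K)$ yields at least $d/2$ elliptic classes, and $d\gg K^{m^2+m}$ by Proposition~\ref{PropCount}.

For (1), we use the d\'evissage of Ash--Stevens \cite{AS86}. Let $\Gamma=G(\Z)$, and let $q$ be half the dimension of the symmetric space of $G$. By Theorem~\ref{ThArthur}(1), each $\Pi\in\cS_n$ gives a Hecke eigensystem in $H^q(\Gamma,V_\lambda)$ for some $\lambda$. If $V_{\lambda,\Z}$ is the Weyl module, the reduction of the prime-to-$p$ part of this system occurs in $H^q(\Gamma,V_{\lambda,\Z}\otimes\Fb)$. It therefore occurs in $H^q(\Gamma,Y)$ for some simple $\Fb[G(\F_p)]$-module $Y$. By (S), it determines $\overline{r}_p(\Pi)$. There are $O(p^m)$ simple modules $Y$, each of dimension at most $p^{m^2}$. By Lemma~\ref{LemFP}, the number of classes is at most
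\begin{equation*}
\sum_Y\dim H^q(\Gamma,Y)\ll p^{m^2+m}.
\end{equation*}

Finally, apply (2) to the primes in $(X/2,X]$, with $K=\lceil X/(\log X)^2\rceil$. All but $O(X/(\log X)^2)$ of them have at least $p^{m^2+m-o(1)}$ elliptic classes. Letting $X$ run over the powers of $2$ proves the last assertion.
\end{proof}

\subsection{Counting Siegel eigensystems}
Let $n=2g+1$, so that $G=\Sp_{2g}$. Write $\mathfrak{h}_\ell$ for the spherical Hecke algebra of $\GSp_{2g}(\Q_\ell)$ over $\Z[1/\ell]$, graded by the valuation of the similitude factor. Its degree $0$ part $\mathfrak{h}_\ell^0$ is the spherical Hecke algebra of $\Sp_{2g}(\Q_\ell)$. The usual normalisations of the action of $\mathfrak{h}_\ell$ on modular forms differ by powers of the similitude factor, so they all agree on $\mathfrak{h}_\ell^0$.

\begin{Lemma}\label{LemSiegel}
Let $p\nmid 2N$. If the $\overline{r}_p(\Pi)$ with $\Pi\in\cS_{2g+1}$ fall into $r$ isomorphism classes, then $\cN(g,N,p)\geq r(p-1)/2$.
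\end{Lemma}
\begin{proof}
Let $\Pi\in\cS_G(w)$. Theorem~\ref{ThArthur}(1), applied with $\pi_\infty$ holomorphic, gives a non-zero vector-valued cusp form $f$ for $\Sp_{2g}(\Z)$ of weight $\kappa=(w_i+i)_{1\leq i\leq g}$ (cf. \cite{Tai17}, \S5). The algebras $\mathfrak{h}_\ell^0$ act on $f$ as they do on $\pi$. Their common eigenspace is finite dimensional and is preserved by the commuting algebras $\mathfrak{h}_\ell$. So we may assume that $f$ is an eigenform for all the $\mathfrak{h}_\ell$.

By Koecher's principle (cf. \cite{FC90}, Chapter V), $\Lambda:=H^0(\mathcal{A}_{g,N},\mathcal{E}_\kappa)$ is a finite free $\Z_{(p)}$-module, and we can view $f$ as an element of $\Lambda\otimes\CC$. The module $\Lambda$ is stable under $\mathfrak{h}_\ell$ for $\ell\nmid Np$, and $\Lambda\otimes\Fb$ injects into $H^0(\mathcal{A}_{g,N}\otimes\Fb,\mathcal{E}_\kappa)$. Scale $\iota_pf$ so that it becomes a primitive vector of $\Lambda\otimes\overline{\Z}_p$, and reduce it. This produces one of the systems counted by $\cN(g,N,p)$. By (S) and Chebotarev's theorem, its restrictions to the $\mathfrak{h}_\ell^0$, for $\ell\nmid Np$, determine $\overline{r}_p(\Pi)$. We thus obtain $r$ systems with distinct restrictions to the degree $0$ parts.

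It remains to see that each such restriction extends to at least $(p-1)/2$ systems. Let $\mathcal{I}$ be the unitary similitude group of rank $g$ over the quaternion algebra ramified at $p$ and $\infty$, and let $\textnormal{sim}$ be its similitude character. By \cite{Ghi04a}, Theorem 1.1 (see also \cite{TY22}), the systems counted by $\cN(g,N,p)$ are exactly those of algebraic modular forms modulo $p$ on
\begin{equation*}
\mathcal{I}(\Q)\backslash\mathcal{I}(\A^\infty)/U_pU^p(N),
\end{equation*}
with weight an arbitrary irreducible representation of $\textnormal{GU}_g(\F_{p^2})$. Here $U^p(N)$ is the principal congruence subgroup away from $p$, and $U_p$ is the kernel of the reduction map from the integral points at $p$ onto $\textnormal{GU}_g(\F_{p^2})$.

We have $\textnormal{sim}(\mathcal{I}(\Q))\subset\Q_{>0}$ and $\textnormal{sim}(U_p)\subset 1+p\Z_p$. Hence the character
\begin{equation*}
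\psi:\mathcal{I}(\A^\infty)\xrightarrow{\textnormal{sim}}\Q_{>0}\backslash\A^{\infty,\times}=\widehat{\Z}^\times\to\F_p^\times
\end{equation*}
is a function on the double quotient. Multiplication by $\psi^j$ twists the weight by a character and sends eigenforms to eigenforms. It multiplies the eigenvalue of a degree $i$ element of $\mathfrak{h}_\ell$ by $\ell^{\pm ij}$, where the sign depends only on conventions. In particular, it does not change the eigenvalues of $\mathfrak{h}_\ell^0$.

The double coset of the scalar matrix $\ell$ has degree $2$ and is invertible, so its eigenvalue is non-zero. Thus $j$ and $j'$ give the same system only if $\ell^{2(j-j')}\equiv 1\bmod p$ for all $\ell\nmid Np$. By Dirichlet's theorem, this forces $j\equiv j'\bmod(p-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThSiegel}]
The first assertion follows from Lemma~\ref{LemSiegel} and Theorem~\ref{ThGalois}(2). For the second, put $b=g^2+g$ and take
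\begin{equation*}
K=\bigl\lceil X(\log X)^{-1-\varepsilon/(2b)}\bigr\rceil.
\end{equation*}
For large $X$, all but $o(X/\log X)$ of the primes $p\in(X/2,X]$ satisfy
\begin{equation*}
\cN(g,N,p)\geq c\,p^{b+1}(\log 2p)^{-b-\varepsilon/2}\geq p^{b+1}(\log p)^{-b-\varepsilon}.
\end{equation*}
Letting $X$ run over the powers of $2$, we see that the exceptional primes have density zero. The upper bound is (\ref{eqGhitza}).
\end{proof}

\appendix

\section{Cohomology of arithmetic groups with large coefficients}
Both estimates below are of a standard kind. The second is a weak form of a limit multiplicity formula in the weight aspect, and the character bound in its proof can also be found in \cite{CC09}, \S1.

\begin{Lemma}\label{LemFP}
Let $\Gamma$ be an arithmetic group and $q\geq 0$. For every finite dimensional representation $Y$ of $\Gamma$ over a field, we have $\dim H^q(\Gamma,Y)\ll_{\Gamma,q}\dim Y$. If the field has characteristic $0$, then $\dim H^*(\Gamma,Y)\ll_\Gamma\dim Y$.
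\end{Lemma}
\begin{proof}
By \cite{BS73}, the trivial module $\Z$ has a resolution by finitely generated free $\Z[\Gamma]$-modules, which gives the first bound. By \textit{loc. cit.}, $\Gamma$ also has finite virtual cohomological dimension. In characteristic $0$, the cohomology vanishes above that degree.
\end{proof}

\begin{Lemma}\label{LemInterior}
Let $G$ and $W(K)$ be as in \S\ref{secSelf}, and let $\Gamma=G(\Z)$. For $K$ large and $\lambda+\rho\in W(K)$, the image of compactly supported cohomology in $H^*(\Gamma,V_\lambda)$ has dimension $\gg K^{m^2}$.
\end{Lemma}
\begin{proof}
We first estimate the Euler characteristic. By \cite{Bro82},
\begin{equation}\label{eqEuler}
\sum_q(-1)^q\dim H^q(\Gamma,V_\lambda)=\sum_\gamma\chi(Z_\Gamma(\gamma))\,\textnormal{tr}(\gamma^{-1}\mid V_\lambda).
\end{equation}
Here $\gamma$ runs over the finitely many conjugacy classes of torsion elements of $\Gamma$, and $\chi$ is the rational Euler characteristic. Each central $\gamma$ contributes $\chi(\Gamma)\dim V_\lambda$, because the centre acts trivially on $V_\lambda$. Since $G(\R)$ has a compact maximal torus, $\chi(\Gamma)\neq 0$ by \cite{Har71}.

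Suppose that $\gamma$ is not central. Conjugate it into the complex points of the maximal torus, and let $r<m^2$ be the number of positive roots that are trivial on $\gamma$. Fix a regular element $Z$ in the Lie algebra of the torus. Restrict Weyl's formula
\begin{equation*}
\textnormal{tr}(x\mid V_\lambda)\prod_{\alpha>0}(1-x^{-\alpha})=\sum_{v}\textnormal{sgn}(v)\,x^{v(\lambda+\rho)-\rho},
\end{equation*}
in which $v$ runs over the Weyl group, to the curve $x=\gamma\exp(tZ)$. The product on the left does not depend on $\lambda$ and vanishes to order exactly $r$ at $t=0$. Differentiate $r$ times at $t=0$. As $\gamma$ has finite order, each term on the right then has size $O(K^r)$. Hence $\textnormal{tr}(\gamma\mid V_\lambda)=O(K^{m^2-1})$. Since $\dim V_\lambda\gg K^{m^2}$, formula (\ref{eqEuler}) shows that
\begin{equation*}
\dim H^*(\Gamma,V_\lambda)\gg K^{m^2}.
\end{equation*}

The image of compactly supported cohomology is the kernel of restriction to the Borel--Serre boundary. So it suffices to show that the cohomology of the boundary has dimension $O(K^{m^2-1})$. This cohomology is the abutment of a spectral sequence whose first page is $\bigoplus_PH^*(\Gamma\cap P,V_\lambda)$, where $P$ runs over the finitely many $\Gamma$-conjugacy classes of proper rational parabolic subgroups (cf. \cite{BS73}).

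Fix such a $P$. Let $\mathfrak{n}$ be the Lie algebra of its unipotent radical, and let $\Gamma_L$ be the image of $\Gamma\cap P$ in its Levi quotient $L$. The Hochschild--Serre spectral sequence, van Est's theorem and Lemma~\ref{LemFP} give
\begin{equation*}
\dim H^*(\Gamma\cap P,V_\lambda)\leq\dim H^*(\Gamma_L,H^*(\mathfrak{n},V_\lambda))\ll\dim H^*(\mathfrak{n},V_\lambda).
\end{equation*}
By \cite{Kos61}, $H^*(\mathfrak{n},V_\lambda)$ is a sum of $O(1)$ irreducible representations of $L$ with highest weights of size $O(K)$. The group $L$ has fewer than $m^2$ positive roots, so each of these representations has dimension $O(K^{m^2-1})$.
\end{proof}

\end{document}
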